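\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\BC{\mathbb C}
\def\BP{\mathbb P}
\def\BN{\mathbb N}
\def\cA{\mathcal A}
\def\ann{\operatorname{Ann}}

\begin{document}

\title[Square-zero arcs and Waring support rank]{Square-zero arcs and the Waring support rank of elementary symmetric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A form is totally multilinear if it has the same support as an elementary symmetric polynomial. Pratt, and Brand and Pratt, asked how small the Waring rank and the space of partial derivatives of such a form can be. In characteristic two both can be at most $2^d$ in degree $d$, whatever the number of variables. We show that this fails in every other characteristic: with sufficiently many variables, the partial derivatives span a space of dimension $\Omega((1+\sqrt2)^d)$. The same lower bound follows for complex Waring rank.

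We also prove that the Hankel determinant minimizes the number of partial derivatives in degrees at most four, and that it has the optimal growth rate among forms with $(2+o(1))d$ essential variables.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns forms
$$
f=\sum_{S\subset [n],\ |S|=d}c_S\prod_{i\in S}x_i,\qquad c_S\neq 0\ \text{ for all } S,
$$
which are called {\it totally multilinear}. Our goal is to bound their complexity from below, for all choices of the coefficients. The {\it Waring rank} of a complex form $f$ of degree $d$ is the smallest $r$ such that $f$ is a sum of $r$ $d$-th powers of linear forms. Let $h_k(f)$ be the dimension of the span of the partial derivatives of $f$ of order $k$, and let $h(f)=\sum_k h_k(f)$. The number $h_1(f)$ is the {\it number of essential variables}.

Pratt \cite[Questions 1, 2]{Pratt} asked for the least Waring rank $A(n,d)$ of a totally multilinear form, and for the corresponding minimum $A^+(n,d)$ over forms with all $c_S>0$. Brand and Pratt \cite[Question 1]{BP}, following \cite[Question 73]{Pratt}, asked for the least value $B(d,n)$ of $h(f)$ when all $c_S>0$. They proved
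$$
2^{d-1}\le A(n,d)\le A^+(n,d)<6.75^d,\qquad 2^d\le B(d,n)<2.62^d.
$$
Surprisingly, the upper bounds do not depend on $n$. They come from the Hankel determinant. In characteristic two the base $2$ of the lower bounds is correct for all $n$ \cite[Thm. 52]{Pratt}. In characteristic zero no lower bound with a larger base appears to be known, however large $n$ is, although Pratt showed $A(n,2)=3$ and $A(n,3)\ge 5$ for large $n$.

We show that base $2$ can be attained uniformly in $n$ only in characteristic two. Recall the {\it Delannoy numbers}
\begin{equation}\label{del}
D(k,0)=D(0,l)=1,\qquad D(k,l)=D(k,l-1)+D(k-1,l)+D(k-1,l-1).
\end{equation}
Their sums $p_d=\sum_{k=0}^d D(k,d-k)$ satisfy $p_0=1$, $p_1=2$ and $p_d=2p_{d-1}+p_{d-2}$. These are the Pell numbers, and $p_d$ is the integer nearest to $(1+\sqrt2)^{d+1}/(2\sqrt2)$. Set $\rho=\sqrt{27/4}=2.598\ldots$.

\begin{theorem}\label{main}
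Let $d\ge 2$ and $n\ge d\,2^{p_d}$.
\begin{enumerate}
\item Over any field of characteristic other than two, every totally multilinear form $f$ of degree $d$ in $n$ variables has $h(f)\ge p_d$. Moreover $p_d\le B(d,n)\le 8\rho^d$.
\item $A^+(n,d)\ge A(n,d)\ge p_d/2$.
\item For $d=2,3,4$ one has $B(d,n)=5,12,31$ respectively.
\end{enumerate}
\end{theorem}

In small degree far fewer variables suffice. Pratt \cite[\S 1.2]{Pratt} observed that $A^+(33700,4)\le 10$ would imply $A^+(n,d)=O(3.9999^d\log n)$. We prove $A(33700,4)\ge 15$.

Two things are not settled here. The exact growth rate of $\sup_n B(d,n)$ remains open: the theorem places it between $2.414\ldots$ and $2.598\ldots$. Also, our threshold for $n$ is doubly exponential in $d$, so we do not exclude upper bounds of the form $2^d\,\mathrm{poly}(n)$.

The known constructions are reviewed in \S\ref{examples}. In \S\ref{config} we pass from a large finite configuration of square-zero elements in an algebra to an arc of such elements. Algebras generated by an arc are studied in \S\ref{arcs}, which contains the main argument, and the lower bounds are deduced in \S\ref{bounds}. In \S\ref{few} we show that $\rho$ is the correct growth rate for forms with $(2+o(1))d$ essential variables, and we treat degree four.

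\subsection*{Why ask for bounds independent of $n$?}
The algorithms of Koutis \cite{Koutis} and Williams \cite{Williams} detect multilinear monomials of degree $d$ by substituting square-zero elements of a commutative algebra for the variables. In characteristic two, one algebra of dimension $2^d$ serves for any number of variables. In characteristic zero there are algebras with the same property \cite{BDH,BP}, but they are exponentially larger. Proposition \ref{algebras} shows that an exponential loss is unavoidable.

\subsection*{Notation and conventions}
$K$ is an algebraically closed field. This is no restriction, as $h_k(f)$ is unchanged by field extension. For forms we assume $n\ge d\ge2$. Algebras are commutative, unital and finite dimensional, unless they are polynomial rings or coordinate rings. For $Y\subset \BP V$, $\hat Y\subset V$ is the affine cone. We write $\Delta(t_1,\ldots,t_c)=\prod_{i<j}(t_j-t_i)$.

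The {\it apolar algebra} of $f$ is $\cA_f=K[\partial_1,\ldots,\partial_n]/\ann(f)$. Its part of degree $k$ has dimension $h_k(f)$. For multilinear $f$, $h_k(f)$ is the rank of the {\it catalecticant} matrix, with rows indexed by $k$-sets $S$ and columns by $(d-k)$-sets $T$, whose entry is $c_{S\cup T}$ if $S\cap T=\emptyset$ and $0$ otherwise. In particular $h_k=h_{d-k}$.

\section{Examples}\label{examples}

Fix distinct scalars $z_1,\ldots,z_n$ and write $z_S=(z_i)_{i\in S}$.

\subsection{Characteristic two}\label{chartwo}
Here the exterior algebra of $K^d$ is commutative. The vectors $(1,z_i,\ldots,z_i^{d-1})$ square to zero in it, and any $d$ of them have nonzero product. The corresponding form has $c_S=\Delta(z_S)$. Its catalecticant factors through $\Lambda^kK^d$, so $h_k\le\binom dk$ and $h\le 2^d$ for every $n$.

\subsection{The Hankel determinant}\label{hankel}
The form used in \cite{Pratt,BP} is
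$$
f_{Hank}=\det\Big(\sum_{i=1}^n z_i^{a+b}x_i\Big)_{0\le a,b<d}=\sum_{|S|=d}\Delta(z_S)^2\prod_{i\in S}x_i .
$$
Its coefficients are positive when the $z_i$ are real. With $l=d-k$, the $(S,T)$ entry of its catalecticant is $\Delta(z_S)^2\Delta(z_T)^2P_{k,l}(z_S,z_T)$, where
$$
P_{k,l}(u,v)=\prod_{i=1}^k\prod_{j=1}^l(u_i-v_j)^2 .
$$
Let $r(k,l)=r(l,k)$ be the rank over $\BC$ of the matrix of coefficients of $P_{k,l}$, with rows indexed by monomials in $u$ and columns by monomials in $v$. As a function of $u$, $P_{k,l}$ is symmetric of degree at most $2l$ in each variable, so
\begin{equation}\label{hankup}
h_k(f_{Hank})\le r(k,l)\le\binom{k+2l}{k}.
\end{equation}
Since $\binom{k+2l}{k}(\frac13)^k(\frac23)^{2l}\le1$, the right hand side is at most $\rho^d(\frac34)^{d/2-k}$. Summing over $k\le d/2$ and using $h_k=h_{d-k}$ gives
\begin{equation}\label{hanktotal}
h(f_{Hank})\le 8\rho^d .
\end{equation}
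This estimate is essentially \cite[Thm. 43]{Pratt}.

The exact value of $r(k,l)$ was studied in \cite{GEA}. It is given by the following theorem of Raicu, Sam, Weyman and Yang \cite{RSWY}, see also \cite{GGS}: {\it over $\BC$, if $k\le l$, then no nonzero form of degree $k$ on the space of binary forms of degree $2l$ vanishes on all squares.} Indeed, the dual Cauchy identity gives
$$
\prod_{i=1}^k\prod_{j=1}^{2l}(u_i-w_j)=\sum_\mu\pm s_\mu(u)s_{\mu^*}(w),
$$
where $\mu$ runs over the partitions in a $k\times 2l$ box and $\mu^*$ is the transposed complement. The $s_{\mu^*}(w)$ are a basis of the forms of degree $k$ in the coefficients of $\prod_j(X-w_jY)$. By the theorem they remain independent after the substitution $w=(v,v)$. Thus
\begin{equation}\label{rswy}
r(k,l)=\binom{k+2l}{k}\qquad (k\le l).
\end{equation}
We use \eqref{rswy} only for Theorem \ref{fewthm}.

\subsection{The Hankel determinant of degree four}\label{hankfour}
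Here is a direct proof that $r(2,2)=15$. Let $q,q'$ be the monic quadrics with roots $u_1,u_2$ and $v_1,v_2$, and let $\langle\ ,\ \rangle$ be the polarization of the discriminant on the three dimensional space of binary quadrics. Then
$$
16P_{2,2}=\big(\langle q,q'\rangle^2-\langle q,q\rangle\langle q',q'\rangle\big)^2 .
$$
Take coordinates in which $\langle\ ,\ \rangle$ is the standard form, and restrict the right hand side to real unit vectors. With $c=\langle q,q'\rangle$ it becomes
$$
(1-c^2)^2=\tfrac8{15}L_0(c)-\tfrac{16}{21}L_2(c)+\tfrac8{35}L_4(c),
$$
where $L_j$ is the Legendre polynomial. Now $L_j(\langle q,q'\rangle)$ is a nonzero multiple of the kernel of the projection onto the spherical harmonics of degree $j$. Hence the rank is $1+5+9=15$.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$d$&2&3&4&5&6&7&8\\
\hline
previous lower bound $2^d$&4&8&16&32&64&128&256\\
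lower bound $p_d$&5&12&29&70&169&408&985\\
upper bound from \eqref{hankup}&5&12&31&76&198&490&1281\\
\hline
\end{tabular}
\medskip
\caption{Bounds on $B(d,n)$ for large $n$}\label{table}
\end{table}

\section{Configurations of square-zero elements}\label{config}

The classes of $\partial_1,\ldots,\partial_n$ in the apolar algebra of a totally multilinear form square to zero, and any $d$ of them have nonzero product. Call elements $\xi_1,\ldots,\xi_n$ of an algebra with these two properties a {\it $d$-configuration}. The examples of \S\ref{examples} come from configurations lying on a curve. We show that part of any sufficiently large configuration lies in the span of a curve of square-zero elements.

\begin{proposition}\label{getarc}
Let $\xi_1,\ldots,\xi_n$ be a $d$-configuration in an algebra $\cA$, spanning a subspace $V$ of dimension $s$. If $n>(d-1)2^{s-1}$, there is a power series $y(t)=\sum_{i\ge0}y_it^i\in V[[t]]$ such that
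\begin{enumerate}
\item $y(t)^2=0$ in $\cA[[t]]$, and
\item the span of the $y_i$ is spanned by square-zero elements and contains $d$ of the $\xi_j$.
\end{enumerate}
When $K=\BC$, the series may be taken to converge near $0$.
\end{proposition}

\begin{proof}
The set $Z=\{[\xi]\in\BP V\mid \xi^2=0\}$ is cut out by quadrics. We first check that it is a union of at most $2^{s-1}$ irreducible varieties. Give an irreducible $X\subset\BP V$ the weight $2^{\dim X}\deg X$. If a quadric does not contain $X$, then by B\'ezout's theorem the components of its intersection with $X$ have total weight at most that of $X$. Start with $\BP V$, of weight $2^{s-1}$, and impose the equations of $Z$ one at a time. The total weight never increases, which proves the claim.

Therefore some irreducible $Y\subset Z$ contains $[\xi_j]$ for $d$ values of $j$. Let $m=\dim\hat Y$. Taylor expansion at a smooth point embeds $K[\hat Y]$ in $K[[t_1,\ldots,t_m]]$. The linear functions on $\hat Y$ form a finite dimensional space $L$, so there is an $N\ge2$ such that every nonzero element of $L$ has a nonzero term of degree less than $N$.

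Choose $M>N^m$ and substitute $t_j=t^{M+N^{j-1}}$. Monomials of degree less than $N$ go to distinct powers of $t$ with exponents below $MN$. All other monomials go to powers with exponents at least $MN$. We obtain a $K$-algebra homomorphism $K[\hat Y]\to K[[t]]$ that is injective on $L$.

This homomorphism is a series $y(t)\in V[[t]]$ satisfying the equations of $\hat Y$, which gives (1). A linear form on $V$ vanishes on all the $y_i$ if and only if it vanishes on $\hat Y$. So the $y_i$ and $\hat Y$ have the same span, which gives (2). Over $\BC$, take the $t_j$ to be holomorphic local coordinates.
\end{proof}

\section{Algebras generated by a square-zero arc}\label{arcs}

From now on $\operatorname{char}K\neq2$.

\subsection{Arc algebras}
An {\it arc algebra of degree $d$} is a graded algebra $\cA$ with $\cA_0=K$ and $\cA_d\ne0$, generated by $\cA_1$, together with a series $y(t)\in\cA_1[[t]]$ whose coefficients span $\cA_1$ and which satisfies $y(t)^2=0$. The last condition says
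\begin{equation}\label{relations}
\sum_{i+j=m}y_iy_j=0\qquad\text{for all } m\ge0 .
\end{equation}
In particular $y_0^2=y_0y_1=0$. We may divide $y(t)$ by any power of $t$ that divides it.

The ring with no relations other than \eqref{relations} is classical. It appears in differential algebra \cite{Levi} and in the representation theory of current algebras \cite{SF}. Here we need a bound that holds for all of its graded quotients that are nonzero in degree $d$.

Call $\cA$ {\it Gorenstein} if $\cA_i=0$ for $i>d$, $\dim\cA_d=1$, and the pairings $\cA_j\times\cA_{d-j}\to\cA_d$ are perfect.

\begin{lemma}\label{gor}
Every arc algebra of degree $d$ has a graded quotient that is a Gorenstein arc algebra of degree $d$. If $\cA$ is Gorenstein and $0\ne b\in\cA_j$, then $\cA/\ann(b)$ is an arc algebra of degree $d-j$, and its part of degree $i$ is isomorphic to $b\cA_i$.
\end{lemma}

\begin{proof}
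Choose a nonzero linear function $\lambda$ on $\cA_d$. Set $J_j=\{a\in\cA_j\mid\lambda(a\cA_{d-j})=0\}$ for $j\le d$, and $J_j=\cA_j$ for $j>d$. Then $J$ is an ideal, and $\cA/J$, with the image of $y(t)$, is Gorenstein. The second assertion holds because $b\cA_{d-j}\neq0$.
\end{proof}

\subsection{The Hilbert function of an arc algebra}
The bound $2^d$ comes from the fact that the kernel of multiplication by a square-zero element contains its image. On an arc, the kernel is substantially larger than the image.

\begin{proposition}\label{key}
If $\cA$ is an arc algebra of degree $d=k+l$, then $\dim\cA_k\ge D(k,l)$.
\end{proposition}

\begin{proof}
We use induction on $d$. The cases $k=0$ and $l=0$ hold by definition, so let $k,l\ge1$. By Lemma \ref{gor} we may assume that $\cA$ is Gorenstein. After dividing by a power of $t$ we may assume $y_0\ne0$.

Since $\cA_2\ne0$, there is a smallest $m$ such that $y_iy_j\ne0$ for some $i,j$ with $i+j=m$. We have $m\ge1$ because $y_0^2=0$. Relation \eqref{relations} reads
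\begin{equation}\label{two}
2y_0y_m+\sum_{0<i<m}y_iy_{m-i}=0 .
\end{equation}
If every term of the sum were zero, then $y_0y_m$ would be zero as well, contrary to the choice of $m$. So there is an $i$ with $0<i<m$ such that $u=y_i$ and $v=y_{m-i}$ have nonzero product. Both indices are less than $m$, so by minimality
$$
y_0u=y_0v=0,\qquad uv\ne0 .
$$

The kernel of multiplication by $y_0$ on $\cA_k$ therefore contains $W=y_0\cA_{k-1}+u\cA_{k-1}$. Multiplication by $v$ kills $y_0\cA_{k-1}$ and maps $W$ onto $uv\cA_{k-1}$. Hence
$$
\dim\cA_k\ \ge\ \dim y_0\cA_k+\dim W\ \ge\ \dim y_0\cA_k+\dim y_0\cA_{k-1}+\dim uv\cA_{k-1}.
$$
By Lemma \ref{gor}, $\cA/\ann(y_0)$ and $\cA/\ann(uv)$ are arc algebras of degrees $d-1$ and $d-2$. By induction the three terms on the right are at least $D(k,l-1)$, $D(k-1,l)$ and $D(k-1,l-1)$. We conclude by \eqref{del}.
\end{proof}

\begin{remark}
The characteristic enters only through the coefficient $2$ in \eqref{two}. In the example of \S\ref{chartwo} one has $m=1$, and the sum is empty.
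\end{remark}

\section{Lower bounds for totally multilinear forms}\label{bounds}

\subsection{Partial derivatives}

\begin{proposition}\label{partials}
Let $f$ be totally multilinear of degree $d$ in $n$ variables, and let $s=h_1(f)$. If $n>(d-1)2^{s-1}$, then $\cA_f$ has a graded subalgebra that is an arc algebra of degree $d$, and
$$
h_k(f)\ge D(k,d-k)\qquad(0\le k\le d).
$$
In particular $s\ge 2d-1$ and $h(f)\ge p_d$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{getarc} to the classes of the $\partial_i$ in $\cA_f$. The subalgebra generated by the coefficients of $y(t)$ contains the product of $d$ of these classes, so it is nonzero in degree $d$. Now apply Proposition \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
If $h(f)<p_d$, then $s<p_d$. So $n>(d-1)2^{s-1}$, and Proposition \ref{partials} gives a contradiction. The upper bound on $B(d,n)$ is \eqref{hanktotal}.
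\end{proof}

\subsection{Waring rank}
The next lemma is the argument of Ranestad and Schreyer \cite{RS}, which is also the source of the bound $2^{d-1}$ in \cite{Pratt}.

\begin{lemma}\label{rs}
A nonzero complex multilinear form $f$ has Waring rank at least $h(f)/2$.
\end{lemma}

\begin{proof}
Let $f=\ell_1^d+\cdots+\ell_r^d$ be a shortest expression, and let $I\subset R=\BC[\partial_1,\ldots,\partial_n]$ be the ideal of the points $[\ell_j]$. Then $I\subset\ann(f)$. A general linear combination $q$ of $\partial_1^2,\ldots,\partial_n^2$ lies in $\ann(f)$ and vanishes at none of the points, so it is a nonzerodivisor on $R/I$. The Hilbert function $H$ of $R/I$ is eventually equal to $r$. Thus $R/(I,q)$ has dimension $\sum_j(H(j)-H(j-2))=2r$, and it surjects onto $\cA_f$.
\end{proof}

\begin{proposition}\label{waring}
If $r<p_d/2$ and $n>(d-1)2^{r-1}$, then $A(n,d)>r$. In particular, $A(n,3)\ge6$ for $n>32$, and $A(n,4)\ge15$ for $n>24576$.
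\end{proposition}

\begin{proof}
Say a totally multilinear $f$ has Waring rank at most $r$. Then $h_1(f)\le r$, so $h(f)\ge p_d>2r$ by Proposition \ref{partials}. This contradicts Lemma \ref{rs}.
\end{proof}

Theorem \ref{main}(2) follows by taking $r=\lceil p_d/2\rceil-1$.

\subsection{Commutative algebras}
No grading is needed in the following statement.

\begin{proposition}\label{algebras}
If an algebra $\cA$ contains a $d$-configuration with at least $d\,2^{p_d}$ elements, then $\dim\cA\ge p_d$.
\end{proposition}

\begin{proof}
Say $\dim\cA<p_d$. Then Proposition \ref{getarc} provides a series $y(t)$. Let $\mathfrak m$ be the ideal generated by the $y_i$ in the subalgebra that they generate. By Proposition \ref{getarc}(2), $\mathfrak m$ is nilpotent and $\mathfrak m^d\ne0$, so $\mathfrak m^d\ne\mathfrak m^{d+1}$. Thus $\bigoplus_j\mathfrak m^j/\mathfrak m^{j+1}$, with the image of $y(t)$, is an arc algebra of degree $d$. Its dimension is at most $\dim\cA$, contradicting Proposition \ref{key}.
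\end{proof}

\section{Forms with few essential variables}\label{few}

In this section $K=\BC$. The Hankel determinant has $2d-1$ essential variables, the least number allowed by Proposition \ref{partials}. We show that the apolar algebra of a form with nearly this few variables contains large pieces that behave like the Hankel example.

\subsection{Runs}
The next proof uses the description of the relations \eqref{relations} by symmetric functions divisible by $\Delta^2$, as in \cite{SF}.

\begin{lemma}\label{run}
Let $\cA$ be an arc algebra, let $c=k+l\ge1$, and let $w=y_0y_2\cdots y_{2c-2}$. Then for all $i\ge0$,
$$
\dim\cA_{i+k}\ge r(k,l)\dim w\cA_i .
$$
\end{lemma}

\begin{proof}
The series $y(t_1)\cdots y(t_c)$ is symmetric and vanishes when two of the $t_j$ are equal. So it is divisible by $\Delta$ with an alternating quotient, and hence it is divisible by $\Delta^2$. The monomial $t_2^2t_3^4\cdots t_c^{2c-2}$ has coefficient $1$ in $\Delta^2$. Therefore
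\begin{equation}\label{lowest}
y(t_1)\cdots y(t_c)=w\Delta^2+(\text{terms of degree greater than }c(c-1)).
\end{equation}

For $\alpha\in\BN^k$ write $y_\alpha=y_{\alpha_1}\cdots y_{\alpha_k}$, and likewise for $\beta\in\BN^l$. Let $M_{\alpha\beta}$ be the coefficient of $u^\alpha v^\beta$ in $\Delta(u,v)^2=\Delta(u)^2\Delta(v)^2P_{k,l}(u,v)$. The matrix $M$ has rank $r=r(k,l)$. Its entries vanish unless $|\alpha|+|\beta|=c(c-1)$, so it is a direct sum of blocks indexed by $|\alpha|$. In each block choose an invertible submatrix of maximal size. This selects $r$ row indices and $r$ column indices in all.

By \eqref{lowest}, $y_\alpha y_\beta$ is zero if $|\alpha|+|\beta|<c(c-1)$, and it is $M_{\alpha\beta}w$ if $|\alpha|+|\beta|=c(c-1)$. So on the selected indices the matrix $(y_\alpha y_\beta)$ is block triangular, and each diagonal block is $w$ times an invertible scalar matrix. The linear map $\cA_i^{\oplus r}\to\cA_{i+c}^{\oplus r}$ that it defines thus has rank at least $r\dim w\cA_i$. This map factors through $\cA_{i+k}$, as it is the composition of $(a_\alpha)\mapsto\sum y_\alpha a_\alpha$ and $a\mapsto(y_\beta a)$.
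\end{proof}

\begin{lemma}\label{greedy}
Let $\cA$ be a Gorenstein arc algebra of degree $d$ with a convergent series $y(t)$, and let $s=\dim\cA_1$. After re-expanding $y(t)$ about a suitable point, there are integers $0=a_1<\cdots<a_d\le s-1$ such that $a_{j+1}\ge a_j+2$, and $a_j$ is the least $a$ with $y_{a_1}\cdots y_{a_{j-1}}y_a\ne0$.
\end{lemma}

\begin{proof}
The $s$ coordinates of $y(t)$ are linearly independent holomorphic functions on a disc. Expand about a point where their Wronskian is nonzero. Then $y_0,\ldots,y_{s-1}$ is a basis of $\cA_1$.

Define the $a_j$ recursively as in the statement. As $\cA$ is Gorenstein, no nonzero homogeneous element of degree less than $d$ is killed by $\cA_1$. So each $a_j$ exists and is at most $s-1$. Modulo $\ann(y_{a_1}\cdots y_{a_{j-1}})$ the series begins with $y_{a_j}t^{a_j}$. In this quotient \eqref{relations} gives $y_{a_j}y_a=0$ for all $a\le a_j+1$, so $a_{j+1}\ge a_j+2$.
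\end{proof}

\subsection{Forms with $(2+o(1))d$ essential variables}

\begin{theorem}\label{fewthm}
Let $f$ be a complex totally multilinear form of degree $d$ in $n$ variables with $h_1(f)\le 2d-2+e$, where $1\le e\le d$. If $n>(d-1)2^{2d-3+e}$, then
$$
h(f)\ge\rho^d\Big(\frac{e}{7d}\Big)^{e}.
$$
In particular, if $e=o(d)$ then $h(f)\ge\rho^{d-o(d)}$, which is optimal by \eqref{hanktotal}.
\end{theorem}

\begin{proof}
By Proposition \ref{partials} and Lemma \ref{gor}, some graded subquotient $\cA$ of $\cA_f$ is a Gorenstein arc algebra of degree $d$, and its series may be taken convergent. Choose $a_1,\ldots,a_d$ as in Lemma \ref{greedy}. Since $a_d\le 2(d-1)+e-1$, at most $e-1$ of the differences $a_{j+1}-a_j$ exceed $2$. Cut the sequence at these places. We obtain $g\le e$ runs with common difference $2$, of lengths $c_1,\ldots,c_g$.

Let $b_j$ be the product of the $y_a$ over the first $j$ runs, with $b_0=1$. Apply Lemma \ref{run} to $\cA/\ann(b_{j-1})$, with the series divided by its leading power of $t$, and sum over $i$. This gives
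$$
\dim b_{j-1}\cA\ \ge\ r(\lfloor c_j/2\rfloor,\lceil c_j/2\rceil)\,\dim b_j\cA .
$$
For $k=\lfloor c/2\rfloor$, \eqref{rswy} implies
$$
r(k,c-k)\ge\binom{3k}{k}\ge\frac{(27/4)^k}{3k+1}\ge\frac{\rho^c}{7c}.
$$
The middle inequality holds because $\binom{3k}k(\frac13)^k(\frac23)^{2k}$ is the largest term in the binomial expansion of $(\frac13+\frac23)^{3k}$. Since $b_g\ne0$ and $\sum c_j=d$, the inequality of arithmetic and geometric means gives
$$
h(f)\ge\dim\cA\ge\frac{\rho^d}{\prod_j 7c_j}\ge\rho^d\Big(\frac{g}{7d}\Big)^{g}.
$$
The last expression decreases in $g$ for $1\le g\le d$.
\end{proof}

\subsection{Degrees at most four}

\begin{proof}[Proof of Theorem \ref{main}(3)]
The upper bounds $5,12,31$ follow from \eqref{hankup}. For $d=2,3$ they agree with $p_d$.

Let $d=4$, and say $h(f)\le30$. Then $h_1(f)=h_3(f)\le14$, so Proposition \ref{partials} applies. As above, let $\cA$ be a graded subquotient of $\cA_f$ that is a Gorenstein arc algebra of degree $4$ with a convergent series. By Proposition \ref{key}, $\dim\cA_1=\dim\cA_3\ge7$ and $\dim\cA_2\ge13$.

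Case 1: $\dim\cA_1\ge8$. Then $\dim\cA\ge1+8+13+8+1=31$.

Case 2: $\dim\cA_1=7$. Then the sequence of Lemma \ref{greedy} is $0,2,4,6$, so $y_0y_2y_4y_6\ne0$. Lemma \ref{run} with $i=0$, together with \S\ref{hankfour}, gives $\dim\cA_2\ge r(2,2)=15$. So $\dim\cA\ge1+7+15+7+1=31$.

Both cases contradict $h(f)\le30$.
\end{proof}

These results and Table \ref{table} suggest the following.

\begin{question}
For every $d$ and all sufficiently large $n$, does the Hankel determinant minimize $h(f)$ among complex totally multilinear forms? Does a lower bound $(2+\epsilon)^d$ hold already when $n$ is polynomial in $d$?
\end{question}

\end{document}
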